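\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\begin{document}

\title{Sharp Estimates for the Filling Area of Curves of Given Length and Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem with a diameter constraint for closed curves in arbitrary codimension. For all $L$ and $D$, we compute the largest filling area of a closed curve of length $L$ and diameter at most $D$ in a Euclidean space, and we show that the extremal curve is unique. In particular, the filling area is less than $DL/(2\sqrt3)$, and the constant is optimal. We deduce that every closed $2$-form of comass at most one on a convex domain of diameter $D$ has a primitive bounded by $D/(2\sqrt3)$. This is the best constant valid in all dimensions.
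\end{abstract}
\maketitle

\section{Introduction}

Bounds for the area needed to span a closed curve are used in many parts of geometry and analysis. In geometric measure theory, they control the solutions of Plateau's problem. In complex and symplectic geometry, they bound the area of a holomorphic curve by data of its boundary. By duality, they are also Poincar\'e inequalities for $2$-forms, and explicit constants in such inequalities enter error estimates for finite element methods (see \cite{CLV}).

If only the length $L$ is prescribed, the circle is extremal. In 1902, Hurwitz \cite{Hu} proved the planar inequality $A\le L^2/4\pi$ by Fourier series. In 1921, Carleman \cite{Ca} extended it to minimal discs, and in 1986, Almgren \cite{Al} obtained the optimal inequality in every dimension and codimension. For a long curve of small diameter $D$, the right bound is linear in $L$. Convex plane curves satisfy the classical sharp inequality $A\le DL/4$ (see \cite{SA}). A curve in a ball of radius $R$ bounds a cone of area at most $RL/2$, and the corresponding inequality for domains in manifolds was studied by Mondino and Spadaro \cite{MS} in 2017. Combined with Jung's theorem \cite{Ju}, the cone construction gives, in $\R^n$,
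\begin{equation}\label{jung}
A\le\sqrt{\frac{n}{8(n+1)}}\,DL .
\end{equation}
We are not aware of an earlier linear bound better than \eqref{jung} for $n\ge3$. It leaves the optimal dimension-free constant between $1/4$ and $1/(2\sqrt2)$.

In this paper, we determine this constant and, more precisely, the optimal bound for every $L$ and $D$. Let $A(\gamma)$ be the infimum of the areas of discs spanning $\gamma$. For $y>0$, put $M=\lfloor\sqrt{y+1}\rfloor$ and
\[
\Psi(y)=\begin{cases}
\dfrac{y+M^2-1}{M}&\text{if } M^2-1\le y\le M^2+2,\\[3mm]
3M-\dfrac{(3M^2-y)^2}{4M(M^2-1)}&\text{if } M^2+2<y<M^2+2M.
\end{cases}
\]

\begin{theorem}\label{main1}
Let $\gamma$ be a closed curve in $\R^n$ of length $L>0$ and diameter at most $D$, and let $y=3L^2/(\pi^2D^2)$. Then
\begin{equation}\label{sharp}
A(\gamma)\le\frac{\pi D^2}{12}\,\Psi(y)<\frac{DL}{2\sqrt3}.
\end{equation}
For every $y>0$, equality holds in the first inequality if and only if $\gamma$ is congruent to $D\gamma_y$, where $\gamma_y$ is the curve in $\C^M$ defined in \eqref{model}. The constant $1/(2\sqrt3)$ cannot be replaced by a smaller constant independent of $n$.
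\end{theorem}

For $L\le\pi D$, the first bound is $L^2/4\pi$ and $\gamma_y$ is a circle. For $L>\pi D$, the extremal curve bounds a holomorphic disc and spans a space whose dimension grows linearly with $L/D$. The second bound improves \eqref{jung} for every $n\ge3$. The planar constant $1/4$ already fails in $\R^4$.

The proof works with the mean squared length of the chords of $\gamma$. This two-point function was studied by L\"uk\H o \cite{Lu} and by Abrams, Cantarella, Fu, Ghomi and Howard \cite{AC}, who compare it with that of a circle. We combine it with Douglas' energy bound for the area \cite{Do}. The main step is to integrate the diameter constraint against a positive measure chosen so that nothing is lost on the model curve.

The paper is organized as follows. Section 2 collects the classical tools. In Section 3, we construct the model curves, prove the comparison and settle the case of equality.

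In Section 4, we turn to Poincar\'e inequalities on convex domains. For the gradient, the optimal constant in terms of the diameter was found by Payne and Weinberger \cite{PW} in $L^2$ and by Acosta and Dur\'an \cite{AD} in $L^1$. The $L^p$ case is treated in \cite{ENT,Va}, and in $L^\infty$ the constant is trivially $D/2$. For forms of higher degree, bounds were obtained in \cite{IL,GS,CLV}, but to our knowledge the optimal dimension-free constant in terms of the diameter was not known. We find it for $2$-forms in $L^\infty$. We measure $2$-forms by the comass $|\omega|=\sup\{\omega(v,w):|v|=|w|=1\}$.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^n$ be open and convex with diameter $D<\infty$. For every closed $2$-form $\omega$ with coefficients in $L^\infty(\Omega)$, there is a $1$-form $\eta$ with $d\eta=\omega$ and
\[
\|\eta\|_{L^\infty}\le\frac{D}{2\sqrt3}\,\|\omega\|_{L^\infty}.
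\]
If $\kappa_n$ denotes the best constant in place of $1/(2\sqrt3)$ in dimension $n\ge2$, then
\[
\frac1{2\sqrt3}\sqrt{1-\frac1{(\lfloor n/2\rfloor+1)^2}}\le\kappa_n\le\frac1{2\sqrt3}.
\]
In particular, $1/(2\sqrt3)$ is the optimal dimension-free constant.
\end{theorem}

For the gradient, the extremal domain is a segment. Theorem \ref{main2} shows that the natural analogue, the flat disc, is not extremal for $2$-forms. We do not determine the exact value of $\kappa_n$ for a fixed $n\ge3$, and we do not treat forms of degree three or more.

\section{Preliminaries}

\subsection{Curves and their fillings}
A closed curve of length $L>0$ is a Lipschitz map $\gamma:\R/2\pi\mathbb Z\to\R^n$ with $|\gamma'|=L/2\pi$ almost everywhere. It need not be simple. A disc spanning $\gamma$ is a Lipschitz map $u$ from the closed unit disc to $\R^n$ with $u(e^{i\theta})=\gamma(\theta)$. Its area is $\int|\partial_1u\wedge\partial_2u|$, and $A(\gamma)$ is the infimum of these areas. If $\beta$ is a smooth $1$-form near the image of $u$, Stokes' theorem gives
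\begin{equation}\label{stokes}
\Big|\int_\gamma\beta\Big|\le\sup|d\beta|\cdot\operatorname{Area}(u).
\end{equation}

We write $\gamma(\theta)=\sum_{k\in\mathbb Z}a_ke^{ik\theta}$, where $a_k\in\C^n$ and $a_{-k}=\bar a_k$, and we put $c_k=2|a_k|^2$ for $k\ge1$. By Parseval's identity,
\begin{equation}\label{length}
\sum_{k\ge1}k^2c_k=\frac{L^2}{4\pi^2}
\end{equation}
and
\begin{equation}\label{chord}
h(\theta):=\frac1{2\pi}\int_0^{2\pi}|\gamma(s+\theta)-\gamma(s)|^2\,ds=2\sum_{k\ge1}c_k(1-\cos k\theta).
\end{equation}
The next lemma is the classical bound of the area by the Douglas integral.

\begin{lemma}\label{douglas}
For every $\epsilon>0$, the curve $\gamma$ is spanned by a disc which lies in the convex hull of $\gamma$ and has area at most $\pi\sum_{k\ge1}kc_k+\epsilon$.
\end{lemma}

\begin{proof}
Let $U$ be the harmonic extension of $\gamma$, and let $\gamma^r(\theta)=U(re^{i\theta})$. By the Poisson formula, $U$ takes values in the convex hull of $\gamma$, the speed of $\gamma^r$ is at most $L/2\pi$, and $\gamma^r\to\gamma$ uniformly as $r\to1$. The area of $U$ on $\{|z|\le r\}$ is at most
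\[
\frac12\int|\nabla U|^2=\pi\sum_{k\ge1}kc_k .
\]
On $\{r\le|z|\le1\}$, we interpolate linearly along the radii between $\gamma^r$ and $\gamma$. This adds an area of at most $L\sup|\gamma-\gamma^r|$, which tends to zero.
\end{proof}

The bound is attained by the following curves. On $\C^M$, let
\[
\beta_0=\frac12\sum_k(x_k\,dy_k-y_k\,dx_k),\qquad\omega_0=d\beta_0 .
\]
Since $\omega_0(v,w)=\langle iv,w\rangle$, the form $\omega_0$ has comass one.

\begin{lemma}\label{calibration}
Let $b_1,\dots,b_M\ge0$, not all zero, and $\gamma(\theta)=(\sqrt{b_k}\,e^{ik\theta})_{k=1}^M$. Then
\[
A(\gamma)=\int_\gamma\beta_0=\pi\sum_{k=1}^Mkb_k .
\]
\end{lemma}

\begin{proof}
The curve has constant speed, and $c_k=b_k$. The line integral is computed directly. The inequality \eqref{stokes} bounds $A(\gamma)$ from below by it, and Lemma \ref{douglas} gives the matching upper bound.
\end{proof}

\subsection{Trigonometric polynomials}
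We use two classical theorems, both of which can be found in \cite{GSz}.

\begin{theorem}[Carath\'eodory--Toeplitz]\label{CT}
Let $t_{-M},\dots,t_M$ be real numbers with $t_{-k}=t_k$. If the matrix $(t_{i-j})_{i,j=0}^M$ is positive semidefinite, then there is a finite non-negative measure $\rho$ on $\R/2\pi\mathbb Z$ with $\int e^{ik\theta}\,d\rho=t_k$ for $|k|\le M$.
\end{theorem}

\begin{theorem}[Fej\'er--Riesz]\label{FR}
Every non-negative cosine polynomial of degree at most $M$ has the form $|\sum_{j=0}^Mp_je^{ij\theta}|^2$ with real $p_0,\dots,p_M$.
\end{theorem}

\section{Area Estimate for Closed Curves}

In this section, we prove Theorem \ref{main1}. The model curves and the comparison both come from one algebraic identity. It is a discrete counterpart of Glasser's inequality between the mean difference and the standard deviation of a distribution \cite{Gl}.

Fix an integer $M\ge1$. For $p=(p_0,\dots,p_M)\in\R^{M+1}$, define
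\[
S=\sum_ip_i,\qquad G=\frac12\sum_{i,j}|i-j|\,p_ip_j,\qquad X=\frac12\sum_{i,j}(i-j)^2p_ip_j .
\]
For $1\le m\le M$, let
\[
P_m=p_0+\dots+p_{m-1}-\frac S2,\qquad \xi_m=m-\frac{M+1}2 .
\]
The map $p\mapsto(S,P_1,\dots,P_M)$ is a linear isomorphism, and
\[
\sum_m\xi_m=0,\qquad\sum_m\xi_m^2=\frac{M(M^2-1)}{12}.
\]
Finally, for $\alpha\in\R$, we put
\[
B_M(\alpha)=\frac M4-\frac{\alpha M^2}4+\frac{\alpha^2M(M^2-1)}{12}.
\]

\begin{lemma}\label{identity}
We have
\begin{equation}\label{GX}
G=\frac{MS^2}4-\sum_mP_m^2,\qquad
X=\frac{M^2S^2}4-2S\sum_m\xi_mP_m-\Big(\sum_mP_m\Big)^2 .
\end{equation}
With $R_m=P_m-\alpha S\xi_m$, it follows that
\begin{equation}\label{square}
B_M(\alpha)S^2-G+\alpha X=\sum_mR_m^2-\alpha\Big(\sum_mR_m\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $i<j$, the difference $j-i$ is the number of $m$ with $i<m\le j$. Hence $G=\sum_m(S/2+P_m)(S/2-P_m)$, which is the first formula. For any function $F$, summation by parts gives
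\[
\sum_{i=0}^MF(i)p_i=\frac S2\big(F(0)+F(M)\big)-\sum_{m=1}^M\big(F(m)-F(m-1)\big)P_m .
\]
In particular,
\[
\sum_i\Big(i-\frac M2\Big)p_i=-\sum_mP_m,\qquad
\sum_i\Big(i-\frac M2\Big)^2p_i=\frac{SM^2}4-2\sum_m\xi_mP_m .
\]
Since $X$ is $S$ times the second sum minus the square of the first, we obtain \eqref{GX}. The left-hand side of \eqref{square} therefore equals
\[
\sum_mP_m^2-2\alpha S\sum_m\xi_mP_m+\alpha^2S^2\sum_m\xi_m^2-\alpha\Big(\sum_mP_m\Big)^2 ,
\]
and $\sum_mP_m=\sum_mR_m$.
\end{proof}

We can now define the model curves. Given $y>0$, let $M=\lfloor\sqrt{y+1}\rfloor$, so that $M^2-1\le y<M^2+2M$. We choose
\begin{equation}\label{parameters}
\begin{aligned}
&\alpha=\frac1M,\quad r=\frac1M\sqrt{\frac{M^2+2-y}{12}}&&\text{if }y\le M^2+2,\\
&\alpha=\frac{3M^2-y}{2M(M^2-1)},\quad r=0&&\text{if }y>M^2+2 .
\end{aligned}
\end{equation}
The second case occurs only for $M\ge2$. In both cases,
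\[
\frac1{M+1}<\alpha\le\frac1M,\qquad0\le r\le\frac1{2M}.
\]
Let $p$ be the vector with $S=1$ and $P_m=\alpha\xi_m+r$, that is,
\begin{equation}\label{weights}
\begin{gathered}
p_1=\dots=p_{M-1}=\alpha,\\
p_0=\frac{1-\alpha(M-1)}2+r,\qquad p_M=\frac{1-\alpha(M-1)}2-r .
\end{gathered}
\end{equation}
These numbers are non-negative. We set
\begin{equation}\label{model}
b_k=\sum_{i=0}^{M-k}p_ip_{i+k},\qquad
\gamma_y(\theta)=\big(\sqrt{b_1}\,e^{i\theta},\dots,\sqrt{b_M}\,e^{iM\theta}\big)\in\C^M .
\end{equation}

\begin{lemma}\label{model.lemma}
The curve $\gamma_y$ has diameter at most $1$, length $\pi\sqrt{y/3}$ and filling area $\pi\Psi(y)/12$. Moreover,
\begin{equation}\label{tangent}
\Psi(y)=\alpha y+12B_M(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_jp_j=1$, we have
\[
|\gamma_y(s+\theta)-\gamma_y(s)|^2=2\sum_kb_k(1-\cos k\theta)=1-\Big|\sum_jp_je^{ij\theta}\Big|^2\le1 .
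\]
Next, $\sum k^2b_k=X$ and $\sum kb_k=G$. By \eqref{GX} and \eqref{parameters},
\begin{align}
12X&=3M^2-2\alpha M(M^2-1)-12M^2r^2=y,\label{Xy}\\
12G&=3M-\alpha^2M(M^2-1)-12Mr^2=\Psi(y).\notag
\end{align}
The length and the filling area now follow from \eqref{length} and Lemma \ref{calibration}. All $R_m$ are equal to $r$, so the right-hand side of \eqref{square} is $Mr^2(1-\alpha M)$. This vanishes in both cases of \eqref{parameters}, which proves \eqref{tangent}.
\end{proof}

\subsection{Chord comparison}
The diameter enters only through the inequality $h\le D^2$. We first construct the measure against which this inequality is integrated.

\begin{lemma}\label{measure}
Let $M\ge1$ and $1/(M+1)<\alpha\le1/M$. There is a non-negative measure $\rho$ on $\R/2\pi\mathbb Z$ of mass $2B_M(\alpha)$ such that
\[
k-\alpha k^2\le\int(1-\cos k\theta)\,d\rho(\theta)\qquad\text{for all integers }k\ge1,
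\]
with equality for $k\le M$ and strict inequality for $k>M$. The support of $\rho$ contains at least $M-1$ points.
\end{lemma}

\begin{proof}
Put $t_k=2B_M(\alpha)-|k|+\alpha k^2$ for $|k|\le M$. For every $p\in\R^{M+1}$, the identity \eqref{square} reads
\[
\sum_{i,j}t_{i-j}p_ip_j=2\sum_mR_m^2-2\alpha\Big(\sum_mR_m\Big)^2 .
\]
This is non-negative by the Cauchy--Schwarz inequality, because $\alpha\le1/M$. Let $\rho$ be the measure given by Theorem \ref{CT}. Its mass is $t_0=2B_M(\alpha)$, and for $k\le M$,
\[
\int(1-\cos k\theta)\,d\rho=t_0-t_k=k-\alpha k^2 .
\]
For $k\ge M+1$, the integral is non-negative, whereas $k-\alpha k^2<0$.

The quadratic form is positive definite on the subspace $\{S=0,\ \sum R_m=0\}$, which has dimension $M-1$. So the matrix $(t_{i-j})$ has rank at least $M-1$. It is the Gram matrix of $1,e^{i\theta},\dots,e^{iM\theta}$ in $L^2(\rho)$, and the last claim follows.
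\end{proof}

\begin{theorem}[Chord comparison]\label{comparison}
Let $\gamma$ be a closed curve of length $L$ and diameter at most $D$. For every integer $M\ge1$ and every $\alpha$ with $1/(M+1)<\alpha\le1/M$, we have
\begin{equation}\label{comp}
\sum_{k\ge1}kc_k\le\alpha\frac{L^2}{4\pi^2}+B_M(\alpha)D^2 .
\end{equation}
If equality holds, then $c_k=0$ for all $k>M$, and $h=D^2$ at no fewer than $M-1$ points of $(0,2\pi)$.
\end{theorem}

\begin{proof}
By Lemma \ref{measure} and \eqref{chord},
\[
\sum_{k\ge1}(k-\alpha k^2)c_k\le\sum_{k\ge1}c_k\int(1-\cos k\theta)\,d\rho=\frac12\int h\,d\rho\le B_M(\alpha)D^2 .
\]
Together with \eqref{length}, this is \eqref{comp}. Equality in the first step forces $c_k=0$ for $k>M$. Equality in the last step forces the continuous function $h$ to equal $D^2$ on the support of $\rho$. This support does not contain $0$, since $h(0)=0$.
\end{proof}

\subsection{Sharp estimate}
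We now combine the comparison with the properties of the model curves.

\begin{theorem}\label{estimate}
Let $\gamma$ be a closed curve of length $L>0$ and diameter at most $D$, and let $y=3L^2/(\pi^2D^2)$. Then
\[
A(\gamma)\le\pi\sum_{k\ge1}kc_k\le\frac{\pi D^2}{12}\Psi(y)<\frac{DL}{2\sqrt3}.
\]
The curve $D\gamma_y$ has length $L$, diameter at most $D$ and filling area $\pi D^2\Psi(y)/12$.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{douglas}. For the second, we apply Theorem \ref{comparison} with $M=\lfloor\sqrt{y+1}\rfloor$ and with $\alpha$ as in \eqref{parameters}. Since $L^2/4\pi^2=yD^2/12$, the identity \eqref{tangent} gives
\[
\sum_{k\ge1}kc_k\le\frac{D^2}{12}\big(\alpha y+12B_M(\alpha)\big)=\frac{D^2}{12}\Psi(y).
\]
The statement about $D\gamma_y$ is Lemma \ref{model.lemma}.

For the last inequality, choose an integer $N\ge1$ with $|\sqrt y-N|<1$. We apply Theorem \ref{comparison} to $\gamma_y$, with $N$ in place of $M$ and with $\alpha=1/N$. As $12B_N(1/N)=(N^2-1)/N$, we obtain
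\[
\Psi(y)\le\frac{y+N^2-1}N=2\sqrt y-\frac{1-(\sqrt y-N)^2}N<2\sqrt y .
\]
It remains to note that $\pi D^2\sqrt y/6=DL/(2\sqrt3)$.
\end{proof}

Next, we show that there are no other extremal curves.

\begin{theorem}\label{rigidity}
In the situation of Theorem \ref{estimate}, suppose that $A(\gamma)=\pi D^2\Psi(y)/12$. Then $\gamma$ is congruent to $D\gamma_y$.
\end{theorem}

\begin{proof}
We may assume that $D=1$. Equality holds in \eqref{comp} for $M=\lfloor\sqrt{y+1}\rfloor$ and $\alpha$ as in \eqref{parameters}. Hence $\gamma$ is a trigonometric polynomial of degree at most $M$, and $h=1$ at distinct points $\theta_1,\dots,\theta_{M-1}\in(0,2\pi)$.

We first show that the frequencies of $\gamma$ occupy mutually orthogonal planes. Let $a\cdot b$ denote the complex bilinear extension of the Euclidean product. Then
\[
F(s,\theta):=|\gamma(s+\theta)-\gamma(s)|^2=\sum_NF_N(\theta)e^{iNs},
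\]
where
\[
F_N(\theta)=\sum_{j+k=N}(a_j\cdot a_k)(e^{ij\theta}-1)(e^{ik\theta}-1).
\]
Fix $N$ with $1\le N\le2M$. Since $F\le1$ and the mean of $F(\cdot,\theta_l)$ is $1$, we have $F(s,\theta_l)=1$ and $\partial_\theta F(s,\theta_l)=0$ for all $s$. So $F_N$ vanishes to at least second order at each $\theta_l$. The speed of $\gamma$ is constant, so $\gamma'\cdot\gamma''=0$ and
\[
F(s,\theta)=\frac{L^2}{4\pi^2}\theta^2+O(\theta^4).
\]
Thus $F_N$ vanishes to at least fourth order at $0$, and it has at least $2M+2$ zeros in a period, counted with multiplicity.

On the other hand, the frequencies of $F_N$ lie between $\min(0,N-M)$ and $\max(N,M)$, an interval of length at most $2M$. Therefore $F_N\equiv0$. For $j\ne0,N$, the coefficient of $e^{ij\theta}$ in $F_N$ is $-2a_j\cdot a_{N-j}$. Taking complex conjugates as well, we find that $a_j\cdot a_k=0$ whenever $j$, $k$ and $j+k$ are non-zero. This means that the vectors $\operatorname{Re}a_k$ and $\operatorname{Im}a_k$, $1\le k\le M$, are pairwise orthogonal, and that $|\operatorname{Re}a_k|=|\operatorname{Im}a_k|$. Hence $\gamma$ is congruent to $(\sqrt{c_k}\,e^{ik\theta})_{k=1}^M$.

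It remains to identify the $c_k$. By Theorem \ref{FR},
\[
1-h(\theta)=\Big|\sum_{j=0}^Mp_je^{ij\theta}\Big|^2
\]
for some real vector $p$. Since $h(0)=0$, we can arrange that $S=1$. Comparing coefficients gives $c_k=\sum_ip_ip_{i+k}$. Hence $X=y/12$, and equality in \eqref{comp} says that $G=\alpha X+B_M(\alpha)$.

By \eqref{square} and the equality case of the Cauchy--Schwarz inequality, all $R_m$ equal one number $r'$, and $r'=0$ if $\alpha<1/M$. If $\alpha=1/M$, then $X=y/12$ and the first formula in \eqref{Xy}, with $r'$ in place of $r$, give $r'=\pm r$. So $p$ is the vector \eqref{weights} or its reversal. In either case $c_k=b_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Theorems \ref{estimate} and \ref{rigidity}, only the optimality of $1/(2\sqrt3)$ is left. Let $M\ge2$ and $y=M^2-1$. Then $p=(1/M,\dots,1/M,0)$, so $\gamma_y$ is the curve
\[
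\sigma_M(\theta)=\frac1M\big(\sqrt{M-k}\;e^{ik\theta}\big)_{k=1}^{M-1}\in\C^{M-1},
\]
whose weights are those of the Fej\'er kernel. Its diameter is at most $1$, and Lemmas \ref{calibration} and \ref{model.lemma} give
\begin{equation}\label{fejer}
A(\sigma_M)=\int_{\sigma_M}\beta_0=\frac1{2\sqrt3}\sqrt{1-\frac1{M^2}}\;\operatorname{Length}(\sigma_M).
\end{equation}
Now let $M\to\infty$.
\end{proof}

\begin{remark}
The numbers $b_1,\dots,b_{M-1}$ are positive, and $b_M=0$ only for $y=M^2-1$. So the extremal curve spans an affine space of dimension $2M$, or $2M-2$ if $y=M^2-1$. In lower dimensions, the first inequality in \eqref{sharp} is strict. The curve $\sigma_3\subset\R^4$ has $A/L=\sqrt6/9>1/4$ and diameter at most $1$.
\end{remark}

The linear bound is additive. It therefore extends to surfaces of any topological type.

\begin{corollary}
Let $T$ be a compactly supported integral $1$-cycle in $\R^n$ whose support has diameter $D$. Then $T=\partial\Sigma$ for an integral $2$-current $\Sigma$ with
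\[
\mathbf M(\Sigma)\le\frac D{2\sqrt3}\,\mathbf M(T).
\]
In particular, the inequality holds for every area-minimizing surface with boundary $T$, and hence for compact complex curves with boundary. The constant is optimal in each of these classes.
\end{corollary}

\begin{proof}
By \cite[4.2.25]{Fe}, $T$ is a countable sum of closed Lipschitz curves in its support whose lengths $L_i$ add up to $\mathbf M(T)$. By Lemma \ref{douglas} and the strict inequality in Theorem \ref{estimate}, the $i$-th curve is spanned by a disc of area at most $DL_i/(2\sqrt3)$ in the convex hull of the support. The sum of these discs converges in mass and has boundary $T$.

The curves $\sigma_M$ bound holomorphic discs, and every current with boundary $\sigma_M$ has mass at least $\int_{\sigma_M}\beta_0$. So optimality follows from \eqref{fejer}.
\end{proof}

\section{Bounded primitives of $2$-forms}

In this section, we prove Theorem \ref{main2}. The duality between linear filling inequalities and bounded primitives is well known, see for instance Sikorav \cite{Si}. We give a direct argument using the action potential of Ma\~n\'e (compare \cite{CIPP}).

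\subsection{From closed curves to primitives}

\begin{lemma}\label{potential}
Let $U\subset\R^n$ be open and convex, let $K\ge0$, and let $\beta$ be a smooth $1$-form on $U$. Suppose that
\[
\Big|\int_\gamma\beta\Big|\le K\operatorname{Length}(\gamma)
\]
for every closed polygon $\gamma$ in $U$. Then there is a locally Lipschitz function $\varphi$ on $U$ with $|\beta-d\varphi|\le K$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x_0\in U$ and define
\[
\varphi(x)=\inf_\sigma\Big(K\operatorname{Length}(\sigma)+\int_\sigma\beta\Big),
\]
where $\sigma$ runs over the polygonal paths in $U$ from $x_0$ to $x$. Closing $\sigma$ by the segment $[x,x_0]$ shows that
\[
\varphi(x)\ge-K|x-x_0|-\int_{[x,x_0]}\beta ,
\]
so $\varphi$ is finite. Appending a segment to $\sigma$ gives, for all $x,x'\in U$,
\[
\varphi(x')-\varphi(x)\le K|x'-x|+\int_{[x,x']}\beta .
\]
Hence $\varphi$ is locally Lipschitz. At every point where it is differentiable, $d\varphi(v)-\beta(v)\le K|v|$ for all vectors $v$.
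\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $K=D\|\omega\|_{L^\infty}/(2\sqrt3)$. For small $\delta>0$, the set
\[
\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}
\]
is open and convex. The mollification $\omega_\delta$ of $\omega$ at scale $\delta$ is smooth and closed on $\Omega_\delta$, and its comass is at most $\|\omega\|_{L^\infty}$. By the Poincar\'e lemma, $\omega_\delta=d\beta$ for a smooth form $\beta$ on $\Omega_\delta$.

Let $\gamma$ be a non-constant closed polygon in $\Omega_\delta$. By Lemma \ref{douglas} and Theorem \ref{estimate}, it is spanned by a disc in $\Omega_\delta$ of area at most $D\operatorname{Length}(\gamma)/(2\sqrt3)$. By \eqref{stokes}, the hypothesis of Lemma \ref{potential} holds. We obtain a form $\eta_\delta=\beta-d\varphi$ with $d\eta_\delta=\omega_\delta$ and $|\eta_\delta|\le K$ on $\Omega_\delta$.

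Extend $\eta_\delta$ by zero. Along a sequence $\delta\to0$, these forms converge weakly-$*$ in $L^\infty(\Omega)$ to a form $\eta$. Then $\|\eta\|_{L^\infty}\le K$ and $d\eta=\omega$ in the sense of distributions. This proves the upper bound.

For the lower bound, let $M=\lfloor n/2\rfloor+1$ and regard $\C^{M-1}$ as a subspace of $\R^n$. Let $\Omega$ be the open $\epsilon$-neighbourhood of the convex hull of $\sigma_M$. Its diameter is at most $1+2\epsilon$. Let $\omega$ be the pullback of $\omega_0$ under the orthogonal projection onto $\C^{M-1}$. This is a constant form of comass one.

Suppose that $d\eta=\omega$ with $\eta\in L^\infty(\Omega)$. A mollification $\tilde\eta$ of $\eta$ at a scale less than $\epsilon$ satisfies $d\tilde\eta=\omega$ near the convex hull of $\sigma_M$. By Stokes' theorem,
\[
\int_{\sigma_M}\beta_0=\int_{\sigma_M}\tilde\eta\le\|\eta\|_{L^\infty}\operatorname{Length}(\sigma_M).
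\]
Now \eqref{fejer} gives
\[
(1+2\epsilon)\kappa_n\ge\frac1{2\sqrt3}\sqrt{1-\frac1{M^2}},
\]
and we let $\epsilon\to0$.
\end{proof}

\begin{remark}
The comass of a $2$-form is at most its Euclidean norm, so the upper bound also holds for that norm. Our proof of optimality is specific to the comass. In $\R^3$ the two norms agree. There, Theorem \ref{main2} says that a bounded divergence-free field $V$ on a convex domain of diameter $D$ has a vector potential bounded by $D\|V\|_{L^\infty}/(2\sqrt3)$.
\end{remark}

\end{document}
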